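\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\be}{\mathbf e}
\newcommand{\kt}{k(\!(t)\!)}
\DeclareMathOperator{\val}{val}

\title{Universality for tropical curves in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the realizability problem for tropical curves is universal in
bounded dimension. To any system of polynomial equations over the integers we
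associate, in polynomial time, a smooth tropical curve in $\RR^4$ which is the
tropicalization of an algebraic curve exactly when the system has a solution in
the residue field. In $\RR^3$, the first dimension in which a smooth curve can
fail to be realizable, we prove that deciding realizability is NP-hard. Finally,
we show that every toric monoid is the monoid of a tropical curve in the plane,
answering a question of Corrigan, Nabijou, and Simms.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalization turns an algebraic curve in a torus over a valued field into a
balanced graph in~$\RR^n$. The realizability problem asks which balanced graphs
arise in this way. Mikhalkin observed that some curves of genus~$1$ in~$\RR^3$
do not~\cite{mikhalkin}, and a general criterion has been sought ever since. In
this paper, we show that the problem is at least as hard as solving arbitrary
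polynomial equations, even for smooth tropical curves in a fixed dimension.

Throughout, $k$ is an infinite field and $K$ is a real-valued extension of $\kt$
with residue field~$k$. For example, $K$ may be $\kt$ itself or a field of
Puiseux series.

\begin{thm}\label{thm:universal}
There is a polynomial-time algorithm which takes a finite system of polynomial
equations with integer coefficients and returns a smooth tropical curve
$\Gamma\subset\RR^4$ with the following property. For all $k$ and~$K$, the curve
$\Gamma$ is realizable over~$K$ if and only if the system has a solution in~$k$.
\end{thm}

For instance, the equation $N=0$ gives a curve which is realizable only in the
characteristics dividing~$N$. An algorithm for realizability over $\QQ(\!(t)\!)$
would decide whether a variety over~$\QQ$ has a rational point. In three
dimensions, we are able to encode graph colorings:

\begin{thm}\label{thm:coloring}
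Given a finite simple graph~$G$ and an integer $q\geq 2$, one can construct a
smooth tropical curve $\Gamma\subset\RR^3$, in time polynomial in $q$ and the
size of~$G$, with the following property. Whenever $q$ is invertible in~$k$, the
curve $\Gamma$ is realizable over~$K$ if and only if $G$ has a proper coloring
by the $q$th roots of unity in~$k$.
\end{thm}

\begin{cor}\label{cor:hard}
Fix $n\geq 3$ and suppose that $k$ is algebraically closed. Then it is NP-hard
to decide whether a smooth tropical curve in~$\RR^n$ is realizable over~$K$.
\end{cor}

The bound on~$n$ is the best one could hope for, because a plane tropical curve
is the corner locus of a tropical polynomial and so is always realizable.
Corollary~\ref{cor:hard} settles the algorithmic form of the realizability
problem in the negative. There is no polynomial-time criterion unless
$\mathrm P=\mathrm{NP}$, and there is no complete system of obstructions with
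polynomial-time verifiable certificates unless $\mathrm{NP}=\mathrm{coNP}$.

Earlier work has produced criteria for large classes of curves. Curves of
genus~$0$, and more generally curves which are not superabundant, are realizable
under mild hypotheses~\cite{ns,speyer,tyomkin,cfpu}. Genus~$1$ is governed by
Speyer's well-spacedness condition and its refinements~\cite{speyer,rsw}; see
also~\cite{cela-koyama}. Obstructions and partial criteria in higher genus are
given in~\cite{katz,nishinou,ranganathan}, and realizability inside a fixed
surface is studied in~\cite{brugalle-shaw,gsw}. The closest results to ours are
two applications of Mn\"ev's universality theorem~\cite{mnev}. Katz and Payne
treat tropical linear spaces, in unbounded ambient dimension~\cite{katz-payne},
and Cartwright treats divisors of rank~$2$ on abstract
graphs~\cite{cartwright}. We know of no earlier universality or hardness theorem
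for tropical curves in a fixed dimension.

Our method comes from the embedding theorem of Cartwright, Dudzik, Manjunath,
and Yao~\cite{cdmy}. They draw an arbitrary metric graph by placing a standard
local model at each vertex and joining these models by zigzag paths, with an
unbounded ray at every bend. The directions of each zigzag generate the whole
lattice. It therefore imposes no condition on what it connects, and this is why
the resulting curves lift~\cite{cfpu}. We instead confine each zigzag to a
hyperplane. It then imposes exactly one condition, which is to carry one element
of~$k^*$ from one end to the other. Zigzags thus become wires, and drawing a
graph becomes drawing a circuit.

Drawing a system of equations as a graph also answers a question about the
moduli of tropical curves. Corrigan, Nabijou, and Simms proved that every toric
monoid is the monoid of a tropical type of map to some orthant~$\RR^n_+$, and
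asked whether a single~$n$ suffices for all monoids~\cite[Question~C]{cns}.

\begin{thm}\label{thm:monoid}
Every toric monoid is the monoid of a representable tropical type of map
to~$\RR^2_+$.
\end{thm}

The value $n=2$ is optimal by~\cite[Thm.~D]{cns}. It follows, as in~\cite{cns},
that every toric singularity appears in a space of prestable logarithmic maps to
the Artin fan $[\mathbb A^2/\Gm^2]$.

In Section~\ref{sec:lifting} we give one necessary and one sufficient condition
for realizability, and in Section~\ref{sec:buses} we work out what they say for
curves assembled from zigzags. Section~\ref{sec:four} proves
Theorem~\ref{thm:universal}, and Section~\ref{sec:three} proves
Theorem~\ref{thm:coloring} and Corollary~\ref{cor:hard}.
Section~\ref{sec:monoids}, which is independent of the others, proves
Theorem~\ref{thm:monoid}.

\section{Matchings and lifting}\label{sec:lifting}

In this section, we compare realizations of a tropical curve with data defined
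over the residue field. We write $T=\Gm^n$ and, for $u\in\ZZ^n$, we write
$\lambda^u=(\lambda^{u_1},\dots,\lambda^{u_n})\in T$. If $u$ is primitive, then
$T/u$ is the quotient of~$T$ by this one-parameter subgroup. We tropicalize by
taking valuations, with $\val(t)=1$.

\begin{defn}
A \defi{smooth tropical curve} is a finite connected graph embedded in~$\RR^n$,
whose edges are segments and rays of rational slope, such that at each
vertex~$v$ of valence~$d$, the primitive outgoing vectors $u_{v,e}$ sum to zero
and generate a saturated lattice of rank $d-1$. The rays are called \defi{legs}
and lengths are lattice lengths. The curve is \defi{realizable} over~$K$ if it
is the tropicalization of a curve in~$T$ over~$K$, with all weights equal
to~$1$.
\end{defn}

All of our curves will have their vertices in~$\ZZ^n$, and we assume this from
now on. As input to an algorithm, a curve is given by listing its vertices, its
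bounded edges, and its legs with their directions.

\begin{defn}
A \defi{local curve} at a vertex~$v$, over a $k$-algebra~$A$, is a map
\begin{equation}\label{eq:local}
f_v(s)=\gamma_v\prod_{e\ni v}(s-s_{v,e})^{u_{v,e}},
\end{equation}
where $\gamma_v\in T(A)$ and the \defi{special points} $s_{v,e}\in A$ have
invertible differences. Its \defi{boundary point} on~$e$ is the value at
$s_{v,e}$ of the induced map to $T/u_{v,e}$. A \defi{matching} is a choice of a
local curve at each vertex, such that the two boundary points on every bounded
edge agree.
\end{defn}

Matchings are essentially the pre-log curves of~\cite{ns}. Boundary points are
unchanged by a M\"obius transformation of~$s$, so in computations we will often
put one special point at infinity and omit its factor. A character of~$T$ which
is trivial on $u_{v,e}$ can be evaluated at the boundary point, and we call the
result its \defi{value} on~$e$. A character which is trivial on all the
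directions at~$v$ is constant on the local curve, so it has the same value on
all edges at~$v$.

\begin{prop}\label{prop:necessary}
A smooth tropical curve which is realizable over~$K$ has a matching over~$k$.
\end{prop}

\begin{proof}
Let $C$ realize~$\Gamma$. We pass to an algebraically closed extension of~$K$
with value group~$\RR$, and extend $j\mapsto t^j$ to a section of the valuation.
For $p\in\Gamma$, let $C_p$ be the initial degeneration of~$C$ at~$p$, with its
reduced structure. It is a curve whose tropicalization is the star of~$\Gamma$
at~$p$, with weights~$1$~\cite[Ch.~3]{ms}. No proper nonempty subset of the rays
of this star can be balanced, so $C_p$ is irreducible. Since the weights
are~$1$, its normalization has one puncture for each ray, and the orders of the
coordinates at that puncture form the primitive vector of the ray. By
smoothness, some character has only one zero and one pole, both simple.
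Therefore $C_p$ is rational and has the form~\eqref{eq:local}.

If $u$ is an outgoing direction at~$p$ and $\epsilon>0$ is small, then
$C_{p+\epsilon u}$ is the initial degeneration of~$C_p$ in the
direction~$u$~\cite[Sec.~2.4]{ms}. This is the fiber of $T\to T/u$ over the
boundary point. Thus, the boundary point is locally constant along each edge,
and its values at the two ends agree.

At a vertex, the initial degeneration is defined over~$k$, and it is
geometrically generically reduced because the weights are~$1$. In suitable
monomial coordinates, the closure of $C_v$ is therefore a line defined over~$k$.
It meets the coordinate hyperplanes in $k$-points, so the matching is defined
over~$k$.
\end{proof}

For the converse direction, we need one more ingredient, which will allow us to
lift overdetermined systems. It is the mechanism behind the well-spacedness
condition of~\cite{speyer}.

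\begin{defn}
Let $e$ be a leg at~$v$ of a smooth tropical curve~$\Gamma^\circ$, with
direction~$u$. To \defi{fork} $e$ along a vector~$u'_e$ is to replace the part
of~$e$ beyond $v+u$ by two legs, with directions $u'_e$ and $u-u'_e$. When some
legs of $\Gamma^\circ$ have been chosen for forking, we multiply the local
curve~\eqref{eq:local} by
\[
\Bigl(1-\frac{\delta_e}{s-s_{v,e}}\Bigr)^{u'_e}
\]
for each chosen leg at~$v$. Here $\delta_e\in A$ is a new parameter, which may
be zero, such that the differences between $s_{v,e}+\delta_e$ and the other
special points are invertible. Matchings of~$\Gamma^\circ$ are then understood
to include these parameters.
\end{defn}

We now write the matching condition as a system of equations. For a bounded
edge~$e$ at~$v$, put $\xi=s-s_{v,e}$ and factor $f_v=\xi^{u_{v,e}}F_{v,e}(\xi)$.
Then $F_{v,e}(0)\in T$ is a lift of the boundary point. We orient each bounded
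edge, say from $v$ to~$v'$, introduce a variable $\nu_e\in\Gm$, and set
\[
\Phi_e=\nu_e^{u_{v,e}}\,F_{v,e}(0)\big/F_{v',e}(0)\in T.
\]
Together these define a morphism $\Phi\colon B\to T^E$, where $E$ is the set of
bounded edges of~$\Gamma^\circ$ and $B$ is the open subset of an affine space
with coordinates $\gamma_v$, $s_{v,e}$, $\delta_e$, and~$\nu_e$. Since the edge
directions are primitive, matchings are the same as points of $\Phi^{-1}(1)$.

The following is a variant of the lifting arguments
in~\cite{ns,speyer,tyomkin}. We give a direct proof by gluing.

\begin{prop}\label{prop:lifting}
Let $\Gamma$ be a smooth tropical curve obtained from $\Gamma^\circ$ by forking
a possibly empty set of legs. Assume that every bounded edge of $\Gamma^\circ$
has length at least~$2$. Suppose that $\Gamma^\circ$ has a matching over
$k[t]/(t^2)$ in which each $\delta_e$ is a nonzero multiple of~$t$, and that
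$d\Phi$ is surjective at its reduction $b\in B(k)$. Then $\Gamma$ is realizable
over~$\kt$, and hence over~$K$.
\end{prop}

\begin{proof}
Let $\Lambda=\widehat{\mathcal O}_{B,b}[[t]]$. For each $e\in E$, of
length~$\ell_e$, put $\tau_e=\nu_et^{\ell_e}$. We will correct the local curves
using power series $G_{v,e}\in T(\Lambda[[\xi]])$ with $G_{v,e}(0)=1$, one for
each end of each bounded edge. Given such series, define
\[
\widetilde F_{v,e}(\xi)=F_{v,e}(\xi)\prod_{e'\neq e}
G_{v,e'}\Bigl(\frac{\tau_{e'}}{\xi+s_{v,e}-s_{v,e'}}\Bigr)
\in T(\Lambda[[\xi]]),
\]
where $e'$ runs over the other bounded edges at~$v$. For each edge~$e$ and both
orderings $v,v'$ of its endpoints, we require that
\begin{equation}\label{eq:fixed}
G_{v,e}(\xi)=\widetilde F_{v',e}(\xi)\big/\widetilde F_{v',e}(0).
\end{equation}
Every $\tau_e$ is divisible by~$t^2$, so the right side of~\eqref{eq:fixed}
modulo $t^{j+2}$ only depends on the series~$G$ modulo~$t^j$. Therefore
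\eqref{eq:fixed} has a unique solution, which is found by iteration. For this
solution,
\[
\widetilde\Phi_e:=\nu_e^{u_{v,e}}\,
\widetilde F_{v,e}(0)\big/\widetilde F_{v',e}(0)\equiv\Phi_e\pmod{t^2}.
\]

Since $d\Phi$ is surjective at~$b$, the quotient of~$\Lambda$ by the equations
$\widetilde\Phi_e=1$ is a power series ring over $k[[t]]$. The given matching is
a homomorphism from this quotient to $k[t]/(t^2)$, so it lifts to a homomorphism
to~$k[[t]]$. We specialize along this lift. All of the parameters now lie in
$k[[t]]$, we have $\widetilde\Phi_e=1$, and each $\delta_e$ has valuation~$1$.

Let $X_v$ be the open subset of the analytic projective line over $\kt$ where
$\lvert s-s_{v,e}\rvert>\lvert\tau_e\rvert$ for all bounded edges~$e$ at~$v$.
On~$X_v$, we have the meromorphic map
\[
g_v(s)=t^{v}f_v(s)\prod_{e}G_{v,e}\Bigl(\frac{\tau_e}{s-s_{v,e}}\Bigr).
\]
For each edge~$e$ from $v$ to~$v'$, let $\xi=s-s_{v,e}$ on $X_v$ and
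$\eta=s-s_{v',e}$ on~$X_{v'}$, and glue the annuli $\lvert\xi\rvert<1$ and
$\lvert\eta\rvert<1$ by $\xi\eta=\tau_e$. The result is a smooth proper analytic
curve~$X$. Writing $u=u_{v,e}$, equation~\eqref{eq:fixed} shows that on this
annulus
\[
g_v=t^v\xi^{u}\,
\frac{\widetilde F_{v,e}(\xi)\widetilde F_{v',e}(\eta)}{\widetilde F_{v',e}(0)},
\qquad
g_{v'}=t^{v'}\eta^{-u}\,
\frac{\widetilde F_{v,e}(\xi)\widetilde F_{v',e}(\eta)}{\widetilde F_{v,e}(0)}.
\]
As $v'=v+\ell_eu$, their ratio is $\widetilde\Phi_e=1$. Thus, the maps $g_v$ glue
to a meromorphic map~$g$. The curve~$X$ is algebraic and $g$ is rational, by the
algebraicity of proper analytic curves and GAGA~\cite{fvdp}.

The coordinates of the correction factors have absolute value~$1$, so
$\val g_v=v+\val f_v$. By~\eqref{eq:local}, this function traces out the edges
of~$\Gamma^\circ$ at~$v$ with unit speed. On a forked leg, the points $s_{v,e}$
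and $s_{v,e}+\delta_e$ separate at distance $\val\delta_e=1$, which produces the
fork. Hence $\val g$ maps the skeleton of~$X$, punctured at the zeros and poles
of~$g$, bijectively and isometrically onto~$\Gamma$. The weight of an edge in
the tropicalization of the image of~$g$, multiplied by the degree of~$g$ onto
its image, is the sum of the stretching factors above that edge~\cite{bpr}. This
sum is~$1$, so the image realizes~$\Gamma$.
\end{proof}

\section{Zigzags and buses}\label{sec:buses}

In this section, we determine the conditions which a zigzag imposes on a
matching, and then combine zigzags into circuits.

\begin{lem}\label{lem:zigzag}
Let $e_0,\dots,e_r$ be a path, with $r\geq1$, whose inner vertices are trivalent
and have no forks. Suppose that its directions $u_0,\dots,u_r$ generate a
saturated lattice~$L$. Let $\pi\in(T/u_0)(A)$ and $\pi'\in(T/u_r)(A)$ agree
under every character which is trivial on~$L$. Then there are local curves at
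the inner vertices which match along the path, and have boundary points $\pi$
on~$e_0$ and $\pi'$ on~$e_r$. They can be chosen to depend algebraically on
$\pi$ and~$\pi'$.
\end{lem}

\begin{proof}
Lift $\pi$ and $\pi'$ to~$T(A)$. Their ratio lies in the subtorus of~$L$, so we
can write $\pi'=\pi\prod_j\lambda_j^{u_j}$ with $\lambda_j\in A^*$. Both steps
can be done using fixed splittings of lattices, and hence algebraically. Put
$\gamma_i=\pi\prod_{j<i}\lambda_j^{u_j}$. At the vertex between $e_{i-1}$
and~$e_i$, take the local curve $\gamma_i\,s^{-u_{i-1}}(1-s)^{u_i}$. Its
boundary points on both of these edges are the classes of~$\gamma_i$, and
$\gamma_i$ and $\gamma_{i+1}$ have the same class in~$T/u_i$.
\end{proof}

We use the same letters for the coordinates on~$T$ and on~$\RR^n$. The first two
will always be $x$ and~$y$, and the third, $z$, will be called the height.

\begin{defn}
Let $\chi$ be either $x$ or~$y$. A \defi{$\chi$-bus} is a subtree of a smooth
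tropical curve, with trivalent vertices and no forks, of the following shape. It
contains a path, called the \defi{spine}, which begins and ends with a leg. From
each vertex of the spine starts a path, called a \defi{tooth}. Each inner vertex
of a tooth has a leg, and the last edge of the tooth, called its \defi{port},
leads to a vertex outside of the bus. We require that the directions of each
tooth, together with those of the two spine edges at its start, generate the
lattice $\{\chi=0\}$.
\end{defn}

\begin{ex}\label{ex:spine}
Given a number $R$ and heights $h_1<\dots<h_r$, the \defi{standard spine} in a
plane with coordinates $(\rho,z)$ is the graph of
\[
\rho=R+\sum_i\max\{z-h_i,0\}.
\]
We attach a horizontal edge at each bend, pointing towards smaller~$\rho$. The
outgoing directions at the $i$th bend are then $(-1,0)$, $(1-i,-1)$, and
$(i,1)$, so the vertex is smooth and these directions generate~$\ZZ^2$.
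\end{ex}

\begin{defn}
A \defi{circuit} is a smooth tropical curve $\Gamma^\circ$ whose vertices are
partitioned into buses and further subtrees, called \defi{gadgets}, such that
every edge between two different parts is a port joining a bus to a gadget. A
matching of a gadget is a choice of local curves at its vertices which match
along its internal edges. Its \defi{reading} $r_e$ at a port~$e$ of a $\chi$-bus
is the value of~$\chi$ on~$e$.
\end{defn}

\begin{prop}\label{prop:circuit}
Let $\Gamma^\circ$ be a circuit.
\begin{enumerate}
\item Matchings of the gadgets extend to a matching of~$\Gamma^\circ$ if and
only if, for each bus, the readings at all of its ports are equal.
\item Suppose that $d\Phi$ is not surjective at a matching~$b$ over~$k$. Then
there are elements $\kappa_e\in k$, indexed by the ports and not all zero, such
that:
\begin{enumerate}
\item their sum over the ports of each bus is zero;
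\item for each gadget, the sum of $\kappa_e\,d\log r_e$ over its ports vanishes
on all first-order deformations of its matching.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
The character $\chi$ is constant on every local curve of a $\chi$-bus, so the
condition in~(1) is necessary. Conversely, suppose that it holds. On the first
leg of the spine, choose any boundary point at which $\chi$ has the required
value. Apply Lemma~\ref{lem:zigzag} to the path consisting of this leg and the
first tooth. This gives a boundary point on the next edge of the spine, with the
same value of~$\chi$, and we repeat the argument along the spine.

For~(2), choose covectors $m_e\in k^n$ for $e\in E$, not all zero, such that
$\sum_e\langle m_e,d\log\Phi_e\rangle=0$ at~$b$. For an edge oriented from $v$
to~$v'$, put $m_{v,e}=m_e$ and $m_{v',e}=-m_e$, and for a leg, put $m_{v,e}=0$.
Varying $\nu_e$ and $\gamma_v$ gives, respectively,
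\begin{equation}\label{eq:flow}
\langle m_{v,e},u_{v,e}\rangle=0,\qquad \sum_{e\ni v}m_{v,e}=0.
\end{equation}
Thus, the covectors form a flow.

We claim that on a $\chi$-bus they are all multiples of~$\chi$. This holds on
the first leg of the spine. Suppose that it holds on one edge of the spine, and
consider the next tooth. By~\eqref{eq:flow}, the flow along the tooth is a
constant~$m$, which annihilates all the directions of the tooth. The flow on the
next edge of the spine differs from $\pm m$ by a multiple of~$\chi$, so $m$ also
annihilates the direction of that edge. By balancing and the definition of a
bus, these directions generate $\{\chi=0\}$. Hence $m$ is a multiple of~$\chi$,
which proves the claim by induction.

For a port~$e$ with endpoint $v$ in a gadget, we can now write
$m_{v,e}=\kappa_e\chi$. Summing~\eqref{eq:flow} over the vertices of a bus
gives~(a). If we deform the matching of one gadget and fix all other parameters,
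then $\Phi_e$ only changes at the ports of that gadget, which gives~(b).
Finally, if all $\kappa_e$ vanished, then the flow would be supported on a
forest, and so would be zero.
\end{proof}

\section{Curves in four dimensions}\label{sec:four}

In this section, we prove Theorem~\ref{thm:universal}. We first reduce to
equations of a single shape. An \defi{incidence system} has two kinds of
variables, $x_a$ and~$y_b$, taking values in~$k^*$, and consists of finitely
many constraints
\begin{equation}\label{eq:incidence}
\frac{x_{a'}}{x_a}+\frac{y_{b'}}{y_b}=1.
\end{equation}
This constraint says that the point $(x_{a'},y_{b'})$ lies on the line with
intercepts $x_a$ and~$y_b$. The system is \defi{connected} if the bipartite
graph of occurrences of variables in constraints is connected. The next lemma is
a version of the von Staudt constructions used in~\cite{mnev,lee-vakil}.

\begin{lem}\label{lem:staudt}
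From a system of polynomial equations over~$\ZZ$, one can compute in polynomial
time a connected incidence system which is solvable over exactly the same
infinite fields.
\end{lem}

\begin{proof}
By adding new variables, we can impose each of the following conditions on
variables of the first kind.
\begin{enumerate}
\item $x_1\neq x_2$. Use one constraint with two new variables of the second
kind.
\item $x_1/x_2=x_3/x_4\neq1$. Use two constraints which share two new variables
of the second kind.
\item $x_1+x_2=x_3$. Let $\alpha=x_1/x_3$, and take new pairs of variables with
ratios $\alpha'$ of the first kind and $\beta,\beta'$ of the second kind. Impose
\[
\alpha+\beta=1,\quad \alpha'+1/\beta=1,\quad 1/\alpha'+\beta'=1,\quad
x_2/x_3+1/\beta'=1.
\]
These say that $\beta=1-\alpha$, $\alpha'=\alpha/(\alpha-1)$,
$\beta'=1/\alpha$, and $x_2/x_3=1-\alpha$.
\end{enumerate}

By naming the intermediate results of a computation of the given polynomials, we
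may assume that each equation has the form $\zeta_i=1$,
$\zeta_i+\zeta_j=\zeta_l$, or $\zeta_i\zeta_j=\zeta_l$. Substitute
$\zeta_i=(p_i-p_i')/x_0$, where $x_0$, $p_i$, and $p_i'$ are variables of the
first kind. Multiply each equation by~$x_0$, expand it, and move the negative
terms across. Each side is then a sum of at most four terms. Each term is either
a variable or has the form $p\tilde p/x_0$, with $p$ and $\tilde p$ among the
$p_i$ and~$p_i'$. By~(2), we can introduce a variable for each term of the
latter form, at the cost of requiring $\tilde p\neq x_0$. To equate the two
sides, take a new variable~$\theta$ and use~(3) to add the terms of each side
to~$\theta$ one at a time, with the same variable as the final result.

A solution of the incidence system gives a solution of the equations.
Conversely, given a solution of the equations in an infinite field, take $x_0=1$
and choose the $p_i'$ so that no $p_i$ or $p_i'$ is $0$ or~$1$. Then choose each
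$\theta$ so that all the partial sums are nonzero. Finally, to make the system
connected, add one more variable of the first kind and use~(1) to require it to
differ from all the previous ones. This does not affect solvability.
\end{proof}

We now draw an incidence system in~$\RR^4$, with coordinates $(x,y,z,w)$ and
standard basis $\be_1,\dots,\be_4$. Each variable will be a bus and each
constraint will be a gadget.

\begin{const}\label{const:four}
Number the variables, of both kinds together, from $1$ to~$N$. Give the $j$th
variable the \defi{level} $w_j=2j+2$, and put $R=2N+8$.

For the $c$th constraint~\eqref{eq:incidence}, put $h=6c$. Its gadget has four
vertices, joined by the edges $OO'$, $O'U$, and $O'V$. The positions of the
vertices and their remaining edges are as follows.
\[
\begin{array}{lll}
\text{vertex}&\text{ports}&\text{leg}\\ \hline
O=(0,0,h,0)&\be_2\text{ to }x_a,\ \ \be_1\text{ to }y_b&-\be_1-\be_2-\be_3\\
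O'=(0,0,h+2,0)&&\\
U=(0,0,h+2,2)&\be_2\text{ to }x_{a'}&\be_4-\be_2\\
V=(0,0,h+4,-2)&\be_1\text{ to }y_{b'}&\be_3-\be_4-\be_1
\end{array}
\]

The bus of a variable of the first kind, with level~$w_j$, is an $x$-bus. Its
spine is the standard spine of Example~\ref{ex:spine} in the plane
$\{x=0,\ w=w_j\}$, with $\rho=y$, and with bends at the heights of the ports of
this variable. Starting from the gadget, each tooth runs in the
direction~$\be_2$ for length~$2$, then in the direction $\be_2+\be_4$ until
$w=w_j$, and then in the direction~$\be_2$ until it reaches the spine. Its two
bends have legs $-\be_4$ and $\be_4$, respectively. The bus of a variable of the
second kind is defined in the same way, exchanging $x$ with~$y$ and $\be_2$
with~$\be_1$.

Call the result $\Gamma^\circ$. The curve $\Gamma$ is obtained by forking the
leg at each vertex~$U$ along~$\be_1$.
\end{const}

\begin{lem}\label{lem:four-smooth}
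For a connected incidence system, $\Gamma^\circ$ and $\Gamma$ are smooth
tropical curves, and $\Gamma^\circ$ is a circuit whose bounded edges have length
at least~$2$.
\end{lem}

\begin{proof}
Balancing, saturation, the bound on the lengths, and the lattice condition for
buses can be read off from the construction. It remains to see that there are no
crossings. Apart from their initial points, the pieces lie in the following
pairwise disjoint regions.
\begin{itemize}
\item The internal edges of the gadgets lie in $\{x=y=0\}$.
\item The legs at the vertices $O$ lie in $\{x=y<0\}$.
\item The legs at the vertices $V$ lie in $\{y=0,\ x<0\}$.
\item The legs at the vertices $U$, forked or not, lie in $\{y<0,\ x>y\}$.
\item The $x$-buses lie in $\{x=0,\ y>0\}$, and the $y$-buses lie in
$\{y=0,\ x>0\}$.
\end{itemize}
In each of the first four regions, the pieces from different gadgets are
disjoint translates of each other in the $z$-direction. Among the $x$-buses,
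different teeth have different heights, and each tooth, together with its two
legs, is embedded in its own horizontal plane. Different spines have different
levels, and all of them lie in $\{y\geq R\}$. A tooth only enters this set along
its final segment, which is at the level of its own spine and meets that spine
only at its end. The same argument applies to the $y$-buses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We apply Construction~\ref{const:four} to the incidence system from
Lemma~\ref{lem:staudt}. The number of vertices and the size of their coordinates
are polynomially bounded, so this takes polynomial time.

We first compute the readings of a gadget. Up to changing the parameter and
scaling the last two coordinates, every local curve at~$O$ has the form
\[
(x,y,z,w)=(Xs,\ Y(1-s),\ s-\lambda,\ 1),
\]
with $X$, $Y$, $\lambda$, and $1-\lambda$ invertible. The readings at its two
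ports are $X$ and~$Y$, and on the edge $OO'$ we have
$(x,y)=(\lambda X,(1-\lambda)Y)$. Both $x$ and~$y$ are constant on the local
curve at~$O'$, and $y$ is constant on the local curve at~$V$. At~$U$, put the
special points of the leg, the edge $O'U$, and the port at $0$, $1$,
and~$\infty$. Then $x$ is a constant multiple of $1-\delta/s$, so its value on
the port is $1/(1-\delta)$ times its value on~$O'U$. Thus, the readings are
\begin{equation}\label{eq:readings}
x_a=X,\qquad y_b=Y,\qquad x_{a'}=\frac{\lambda X}{1-\delta},\qquad
y_{b'}=(1-\lambda)Y.
\end{equation}
Conversely, there is an algebraic family of matchings of the gadget with
parameters $(X,Y,\lambda,\delta)$. Indeed, the gadget is a tree, so we can
choose the constants $\gamma_v$ one at a time, moving away from~$O$.

Now suppose that $\Gamma$ is realizable over~$K$. By
Proposition~\ref{prop:necessary}, it has a matching over~$k$. Discarding the
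local curves at the new vertices of the forks, we get a matching
of~$\Gamma^\circ$ with all $\delta$ equal to zero. By
Proposition~\ref{prop:circuit}(1), each bus has a well-defined reading, and
by~\eqref{eq:readings}, these readings solve the incidence system.

Conversely, suppose that the incidence system has a solution over~$k$. For each
constraint, let $H=x_{a'}/x_a+y_{b'}/y_b-1$. We have $a\neq a'$, since otherwise
$y_{b'}$ would be zero, and therefore $dH\neq0$ at the solution. Because $k$ is
infinite, we can deform the values of the variables to $k[t]/(t^2)$ so that
every $H$ is a nonzero multiple of~$t$. For each gadget, these values are the
readings~\eqref{eq:readings} for
\[
X=x_a,\qquad Y=y_b,\qquad \lambda=1-\frac{y_{b'}}{y_b},\qquad
\delta=\frac{x_a}{x_{a'}}H.
\]
By Proposition~\ref{prop:circuit}(1), we obtain a matching of $\Gamma^\circ$
over $k[t]/(t^2)$ in which each $\delta$ is a nonzero multiple of~$t$.

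The four readings~\eqref{eq:readings} have independent differentials as
functions of $(X,Y,\lambda,\delta)$. So condition~(b) in
Proposition~\ref{prop:circuit}(2) forces every $\kappa_e$ to vanish, and hence
$d\Phi$ is surjective. By Proposition~\ref{prop:lifting}, $\Gamma$ is
realizable.
\end{proof}

\section{Space curves and graph colorings}\label{sec:three}

In~$\RR^3$, a bus lies in a plane, where there is no longer room for two buses
to pass each other. We therefore give each variable a plane of its own, and use
only multiplicative equations and inequations. The encoding of colorings by
roots of unity goes back to Bayer~\cite{bayer}.

Let $G$ have vertices $1,\dots,N$, with $N\geq1$. We take variables $x_{i,l}$
for $1\leq i\leq N$ and $0\leq l\leq q$, and variables $y_{j,0}$ and $y_{j,1}$
for $0\leq j\leq N$. They have values in~$k^*$ and are subject to the following
conditions:
\begin{align}
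x_{i,l+1}/x_{i,l}&=y_{i,1}/y_{i,0}
  &&\text{for $1\leq i\leq N$ and $0\leq l<q$,}\label{eq:step}\\
x_{i,q}/x_{i,0}&=y_{0,1}/y_{0,0}
  &&\text{for $1\leq i\leq N$,}\label{eq:power}\\
x_{i,1}/x_{i,0}&\neq y_{j,1}/y_{j,0}
  &&\text{for each edge $ij$ of $G$ with $i<j$.}\label{eq:edge}
\end{align}

\begin{lem}\label{lem:colors}
This system has a solution if and only if $G$ has a proper coloring by the $q$th
roots of unity in~$k$. If $q$ is invertible in~$k$, then the logarithmic
differentials of the equations \eqref{eq:step} and~\eqref{eq:power} are linearly
independent.
\end{lem}

\begin{proof}
Write $\sigma_j=y_{j,1}/y_{j,0}$. Eliminating the variables $x_{i,l}$ leaves the
conditions $\sigma_i^q=\sigma_0$ for all $i\geq1$, and $\sigma_i\neq\sigma_j$
for all edges~$ij$. A solution gives the coloring $i\mapsto\sigma_i/\sigma_1$,
and a coloring gives a solution with $\sigma_0=1$.

Consider a linear relation among the differentials, and fix~$i$. The
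coefficients of $x_{i,1},\dots,x_{i,q-1}$ show that the $q$
equations~\eqref{eq:step} have the same multiplier. The coefficient of $y_{i,1}$
shows that $q$ times this multiplier is zero. The coefficient of $x_{i,q}$ then
shows that the multiplier of~\eqref{eq:power} is zero too.
\end{proof}

\begin{const}\label{const:three}
Let $D=(q+1)(N+1)$ and $R=D(N+1)$. We give each variable a position in $[0,R)$
by setting
\[
\bar x_{i,l}=(q+1)i+l,\qquad \bar y_{j,0}=Dj,\qquad
\bar y_{j,1}=Dj+1\ \ (j\geq1),\qquad \bar y_{0,1}=q.
\]
Variables of the same kind have distinct positions. Each condition compares
$x_{a'}/x_a$ with $y_{b'}/y_b$ for some indices such that
$\bar x_{a'}-\bar x_a=\bar y_{b'}-\bar y_b>0$. Different conditions have
different pairs $(a,b)$. Since $0<\bar x_a<D$ and $D$ divides $\bar y_b$, they
also have different values of $\bar x_a-\bar y_b$.

For the $c$th condition, put $h=c(R+2)$. Let $\epsilon=1$ if the condition is an
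equation and $\epsilon=0$ if it is an inequation. Its gadget is the path through
the points
\begin{gather*}
J=(\bar x_a,\bar y_b,h),\qquad U=J-\epsilon(1,1,0),\qquad U'=U+(0,0,1),\\
J'=(\bar x_{a'},\bar y_{b'},h+1).
\end{gather*}
In particular, $J=U$ is a single vertex in the case of an inequation. We attach
a leg with direction $(-1,-1,-1)$ at~$U$, and a leg with direction $(-1,-1,1)$
at~$U'$. At $J$, there is a port with direction $\be_2$ leading to~$x_a$, and a
port with direction $\be_1$ leading to~$y_b$. At~$J'$, there are ports in the
same directions leading to $x_{a'}$ and~$y_{b'}$.

The bus of $x_a$ has the standard spine in the plane $\{x=\bar x_a\}$, with
$\rho=y$. The bus of $y_b$ has the standard spine in the plane
$\{y=\bar y_b\}$, with $\rho=x$. Each tooth is a single horizontal edge, namely
the port. We let $\Gamma$ be the dilation of the resulting graph by a factor
of~$2$.
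\end{const}

\begin{lem}\label{lem:three-smooth}
The graph $\Gamma$ is a smooth tropical curve and a circuit, and its bounded
edges have length at least~$2$.
\end{lem}

\begin{proof}
The graph is connected because of \eqref{eq:step} and~\eqref{eq:power}, and
again the only point which is not immediate is the absence of crossings. We work
before the dilation.

The spines of the $x$-buses lie in distinct parallel planes, in the region
$\{x<R,\ y\geq R\}$. The only other edges which enter this region are the ports
of the $x$-buses, and each of these meets only its own spine, at its end. The
same holds for the $y$-buses. The $c$th gadget and its ports, without the two
legs, form an embedded tree in the slab $h\leq z\leq h+1$, and these slabs are
disjoint.

The two legs of a gadget leave its slab in opposite directions and lie in the
plane $x-y=\bar x_a-\bar y_b$. These planes are distinct, so no two such legs
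meet. Everything else lies in $\{x\geq0\}$. A leg leaves this half-space before
its height has changed by~$R$, and so before it reaches another slab.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
We use the curve from Construction~\ref{const:three}, with no forks, and begin
by computing the readings of a gadget. Up to changing the parameter and
scaling~$z$, a local curve at~$J'$ has the form $(X's,Y'(1-s),1)$. Its readings
are $X'$ and~$Y'$, and the value of $x/y$ on the edge $J'U'$ is $-X'/Y'$. For an
equation, the same calculation applies at~$J$, with readings $X$ and~$Y$. For an
inequation, a local curve at~$J$ has the form $(Xs,Y(1-s),s-\mu)$ with
$\mu\neq0,1$. The value of $x/y$ on the edge $JU'$ is then $-\lambda X/Y$, where
$\lambda=\mu/(\mu-1)$ takes every value other than $0$ and~$1$.

The directions of the path from $J$ to~$J'$ generate the lattice $\{x=y\}$. By
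Lemma~\ref{lem:zigzag}, local curves at $J$ and~$J'$ extend to a matching of the
gadget exactly when the two values of $x/y$ agree. Thus, the possible readings
are the quadruples with $X'/X=Y'/Y$ for an equation, and those with
$X'/X\neq Y'/Y$ for an inequation. In both cases, the matching can be chosen to
depend algebraically on the readings.

By Proposition~\ref{prop:circuit}(1) and Lemma~\ref{lem:colors}, it follows that
$\Gamma$ has a matching over~$k$ if and only if $G$ has a proper coloring. With
Proposition~\ref{prop:necessary}, this proves one direction of the theorem.

For the other, take a matching~$b$ in which the matchings of the gadgets belong
to the algebraic families just described. Suppose that $d\Phi$ is not surjective
at~$b$, and let $\kappa_e$ be as in Proposition~\ref{prop:circuit}(2). The
readings of an inequation vary in an open set, so by~(b), the $\kappa_e$ vanish
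on its ports. For an equation, (b) says that its four coefficients~$\kappa_e$
are a multiple of the coefficients of the logarithmic differential of that
equation. By~(a), these multiples give a nontrivial linear relation among the
differentials of \eqref{eq:step} and~\eqref{eq:power}, contradicting
Lemma~\ref{lem:colors}. Therefore $d\Phi$ is surjective. We apply
Proposition~\ref{prop:lifting} to~$b$, regarded as a constant matching over
$k[t]/(t^2)$, and conclude that $\Gamma$ is realizable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Take $q=4$ if $k$ has characteristic~$3$, and $q=3$ otherwise. Then $k$ contains
$q$ distinct $q$th roots of unity, and $q$-colorability is
NP-complete~\cite{garey-johnson}. This proves the case $n=3$. For larger~$n$, we
use $\Gamma\times\{0\}$. A realization of~$\Gamma$ gives one of
$\Gamma\times\{0\}$, and a matching of $\Gamma\times\{0\}$ projects to a
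matching of~$\Gamma$, so the same criterion holds.
\end{proof}

\begin{rmk}
We do not know whether Theorem~\ref{thm:universal} holds in~$\RR^3$.Construction~\ref{const:four} uses the fourth dimension both to separate the
buses and to read two different characters from the edge~$OO'$. Moreover, both
constructions use vertices of valence~$4$, so we have not determined the
complexity of realizability for trivalent curves.
\end{rmk}

\section{Plane curves with prescribed monoid}\label{sec:monoids}

In this section, we prove Theorem~\ref{thm:monoid}. We first recall the
definitions from~\cite[Sec.~1]{cns}. A \defi{toric monoid} is the monoid of
lattice points in a strictly convex rational polyhedral cone.

\begin{defn}
A \defi{tropical type} of map to $\RR^2_+$ consists of a connected graph, a face
of $\RR^2_+$ for each vertex and each edge, and an integer slope~$u_e$ for each
oriented edge. The face of an edge must contain the faces of its endpoints, and
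its span must contain~$u_e$. Balancing is not a restriction here, because each
vertex carries a multidegree which is defined to be the sum of its outgoing
slopes.

Consider the abelian group generated by a length $\ell_e$ for each edge,
together with those coordinates of each vertex~$v$ which do not vanish on its
face. The relations are $v'=v+\ell_eu_e$ for each edge from $v$ to~$v'$. The
\defi{monoid} of the type is the saturation of the submonoid spanned by the
generators in the torsion-free quotient of this group, modulo units. The type is
\defi{representable} if the relations have a real solution in which all
generators are positive.
\end{defn}

The construction in~\cite{cns} separates the generators of a monoid into two
groups and spends one coordinate of the target on each relation. We keep the
first step, but draw each relation as the gap between two consecutive zigzags in
the same plane.

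\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Let $P$ be a toric monoid. The zero monoid is given by a single vertex at the
origin, so we assume that $P\neq0$. Choose nonzero generators $p_1,\dots,p_m$
of~$P$, and put $p_{m+j}=p_j$. The kernel of the resulting surjection
$\ZZ^{2m}\to P^{\mathrm{gp}}$ contains the primitive vector
$A_1=(1,\dots,1,-1,\dots,-1)$, which we extend to a basis $A_1,\dots,A_r$ of the
kernel. After adding large multiples of~$A_1$ to the other basis vectors, we may
assume that $A_{ij}>0$ for $j\leq m$ and $A_{ij}<0$ for $j>m$. For
$0<j<2m$, the element
\[
g_{ij}=\sum_{l\leq j}A_{il}p_l=-\sum_{l>j}A_{il}p_l
\]
then lies in $P\setminus\{0\}$. This follows from the first expression if
$j\leq m$, and from the second if $j>m$.

The graph consists of $r+1$ paths $v_{i,0},\dots,v_{i,2m}$, for $0\leq i\leq r$,
which share their first vertex and their last vertex. The edge from $v_{i,j-1}$
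to $v_{i,j}$ has slope $(1,A_{1j}+\dots+A_{ij})$. For $i\geq1$ and $0<j<2m$, we
add a rung from $v_{i-1,j}$ to $v_{i,j}$ with slope $(0,1)$. We assign the
origin to the common first vertex, and the horizontal axis to the other vertices
and the edges of path~$0$. All remaining vertices and edges are assigned the
whole quadrant.

Let $z_1,\dots,z_{2m}$ be the lengths of the edges of path~$0$. The horizontal
relations say precisely that $v_{i,j}$ has first coordinate $z_1+\dots+z_j$, and
that the $j$th edge of every path has length~$z_j$. The vertical relations
determine the second coordinates of the inner vertices of the paths, and they
give the rung below $v_{i,j}$ the length $\sum_{l\leq j}A_{il}z_l$. The only
relations which remain say that each path ends on the horizontal axis. These are
equivalent to $\sum_lA_{il}z_l=0$ for all~$i$.

Therefore $z_j\mapsto p_j$ identifies the group of the type with
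$P^{\mathrm{gp}}$. Under this identification, every generator is a nonempty sum
of elements $p_j$ and~$g_{ij}$, and every $p_j$ occurs as a generator. Thus, the
generators span~$P$, which is saturated and has no nonzero units, so $P$ is the
monoid of the type. Any linear functional which is positive on $P\setminus\{0\}$
is positive on all of the generators, so the type is representable.
\end{proof}

\begin{thebibliography}{CDMY16}

\bibitem[Bay82]{bayer}
David Bayer.
\newblock {\em The division algorithm and the Hilbert scheme}.
\newblock PhD thesis, Harvard University, 1982.

\bibitem[BPR16]{bpr}
Matthew Baker, Sam Payne, and Joseph Rabinoff.
\newblock Nonarchimedean geometry, tropicalization, and metrics on curves.
\newblock {\em Algebr. Geom.}, 3(1):63--105, 2016.

\bibitem[BS15]{brugalle-shaw}
Erwan Brugall\'e and Kristin Shaw.
\newblock Obstructions to approximating tropical curves in surfaces via
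intersection theory.
\newblock {\em Canad. J. Math.}, 67(3):527--572, 2015.

\bibitem[Car15]{cartwright}
Dustin Cartwright.
\newblock Lifting matroid divisors on tropical curves.
\newblock {\em Res. Math. Sci.}, 2, 2015.

\bibitem[CDMY16]{cdmy}
Dustin Cartwright, Andrew Dudzik, Madhusudan Manjunath, and Yuan Yao.
\newblock Embeddings and immersions of tropical curves.
\newblock {\em Collect. Math.}, 67(1):1--19, 2016. arXiv:1409.7372.

\bibitem[CFPU16]{cfpu}
Man-Wai Cheung, Lorenzo Fantini, Jennifer Park, and Martin Ulirsch.
\newblock Faithful realizability of tropical curves.
\newblock {\em Int. Math. Res. Not.}, 2016. arXiv:1410.4152.

\bibitem[CK26]{cela-koyama}
Alessio Cela and Sae Koyama.
\newblock Genus one correspondence between tropical and algebraic curves.
\newblock Preprint, arXiv:2607.06426, 2026.

\bibitem[CNS22]{cns}
Gabriel Corrigan, Navid Nabijou, and Dan Simms.
\newblock Universality for tropical and logarithmic maps.
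\newblock arXiv:2211.15719, 2022.

\bibitem[FvdP04]{fvdp}
Jean Fresnel and Marius van der Put.
\newblock {\em Rigid Analytic Geometry and its Applications}, volume 218 of
{\em Progress in Mathematics}.
\newblock Birkh\"auser, 2004.

\bibitem[GJ79]{garey-johnson}
Michael Garey and David Johnson.
\newblock {\em Computers and Intractability}.
\newblock W. H. Freeman, 1979.

\bibitem[GSW17]{gsw}
Andreas Gathmann, Kirsten Schmitz, and Anna Lena Winstel.
\newblock The realizability of curves in a tropical plane.
\newblock {\em Discrete Comput. Geom.}, 57(1):12--55, 2017.

\bibitem[Kat12]{katz}
Eric Katz.
\newblock Lifting tropical curves in space and linear systems on graphs.
\newblock {\em Adv. Math.}, 230(3):853--875, 2012.

\bibitem[KP11]{katz-payne}
Eric Katz and Sam Payne.
\newblock Realization spaces for tropical fans.
\newblock In {\em Combinatorial Aspects of Commutative Algebra and Algebraic
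Geometry}, volume~6 of {\em Abel Symp.}, pages 73--88. Springer, 2011.

\bibitem[LV12]{lee-vakil}
Seok Hyeong Lee and Ravi Vakil.
\newblock Mn\"ev--Sturmfels universality for schemes.
\newblock arXiv:1202.3934, 2012.

\bibitem[Mik06]{mikhalkin}
Grigory Mikhalkin.
\newblock Tropical geometry and its applications.
\newblock In {\em International Congress of Mathematicians, Vol.~II}, pages
827--852. Eur. Math. Soc., 2006.

\bibitem[Mn\"e88]{mnev}
Nikolai Mn\"ev.
\newblock The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and Geometry: Rohlin Seminar}, volume 1346 of
{\em Lecture Notes in Math.}, pages 527--543. Springer, 1988.

\bibitem[MS15]{ms}
Diane Maclagan and Bernd Sturmfels.
\newblock {\em Introduction to Tropical Geometry}, volume 161 of {\em Graduate
Studies in Mathematics}.
\newblock Amer. Math. Soc., 2015.

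\bibitem[Nis09]{nishinou}
Takeo Nishinou.
\newblock Correspondence theorems for tropical curves~I.
\newblock arXiv:0912.5090, 2009.

\bibitem[NS06]{ns}
Takeo Nishinou and Bernd Siebert.
\newblock Toric degenerations of toric varieties and tropical curves.
\newblock {\em Duke Math. J.}, 135(1):1--51, 2006.

\bibitem[Ran17]{ranganathan}
Dhruv Ranganathan.
\newblock Superabundant curves and the Artin fan.
\newblock {\em Int. Math. Res. Not.}, 2017.

\bibitem[RSW19]{rsw}
Dhruv Ranganathan, Keli Santos-Parker, and Jonathan Wise.
\newblock Moduli of stable maps in genus one and logarithmic geometry, II.
\newblock {\em Algebra Number Theory}, 13(8):1807--1852, 2019.

\bibitem[Spe14]{speyer}
David Speyer.
\newblock Parameterizing tropical curves I: Curves of genus zero and one.
\newblock {\em Algebra Number Theory}, 8(4):963--998, 2014.

\bibitem[Tyo12]{tyomkin}
Ilya Tyomkin.
\newblock Tropical geometry and correspondence theorems via toric stacks.
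\newblock {\em Math. Ann.}, 353(3):945--995, 2012.

\end{thebibliography}

\end{document}
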